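# A short proof of the central limit theorem for the Eckle–van Delft–Dette isotropy statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eckle, van Delft and Dette estimate the $L^2$-distance from the spectral density of a randomly sampled Gaussian field to the radial functions, and prove that their estimator is asymptotically normal. We give a short, self-contained proof under weaker assumptions. A second-moment bound removes the random sampling, the radial part of the estimator is linearised, and a single spanning-tree estimate gives the limit law.

## 1. Introduction

**Known results.** In [6], a stationary Gaussian field is observed at random sites in a growing square. The squared distance $M=D_1-D_2$ from its spectral density to the radial functions is estimated by a difference $\hat M=\hat D_1-\hat D_2$ of two quartic statistics. The main result, [6, Theorem 4.6], is the asymptotic normality of $\hat M$. Theorems 4.4 and 4.5 there treat $\hat D_1$ (in dimension $d\le3$) and $\hat D_2$ separately.

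To my knowledge, the proof in [6, Appendices A–D and H] is the only one available. It expands cumulants of all orders jointly in the field and the sites. This requires a calculus of logarithmic "$L$-function" bounds. It also requires classifying partitions by coincidences among sites and by the rank of constraints among frequencies. The analysis is done three times: for $\hat D_1$, for $\hat D_2$, and for their mixed cumulants.

Related limit theorems do not cover these statistics. Those in [9, 11] allow random sites but concern statistics linear in the periodogram. Those in [5, 10] concern powers of the periodogram without random sampling. The Wiener chaos approach in [1] treats linear functionals of a time-series periodogram.

**What is new.** We prove all three theorems, with the original estimators, centring and normalisation, from three observations.

1. Given the field, the estimators are $U$-statistics in the sites. Hoeffding's variance bound and orthogonality of exponentials show that the sampling is negligible. No higher cumulant involving the sites is needed.
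2. For the continuously observed field, the covariance matrix of the tapered Fourier coefficients has bounded absolute row sums. One spanning-tree estimate therefore controls every cumulant.
3. The statistic $\hat D_2$ is asymptotically linear in the periodogram. Its cumulants and the mixed cumulants never have to be computed.

The proof also needs less. The taper may be Lipschitz instead of twice differentiable, and the rate conditions are weaker.

The statistics, the shifted frequency grid and the variance formula are due to [6]. The use of tapers to reduce edge bias goes back to [4], the variance bound for $U$-statistics to [7], and cumulant and diagram estimates are classical [2, 3].

## 2. Statement

Let $Z$ be a measurable, real, centred, stationary Gaussian field on $\mathbb R^d$ with covariance
$$c(x)=(2\pi)^{-d}\int e^{ix\cdot\omega}f(\omega)\,d\omega,\qquad f\not\equiv0 .$$
The sites $s_1,\dots,s_n$ are independent, uniform on $[-\lambda/2,\lambda/2]^d$, and independent of $Z$. The side $\lambda$ and an integer $a$ depend on $n$. Put
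$$V=\lambda^d,\quad \Delta=(2\pi/\lambda)^d,\quad b=2\pi a/\lambda,\quad B=[-b,b]^d,\quad N=(2a)^d .$$
Sums over $\omega$ and $\nu$ run over the symmetric grid
$$\Omega=\{(2k+1)\pi/\lambda:\ k=-a,\dots,a-1\}^d .$$
Its points are the centres of $N$ cubes of volume $\Delta$ that tile $B$.

For a real taper $h(s)=\prod_{i=1}^d h_i(s^{(i)})\not\equiv0$, set $g=h/(\int h^2)^{1/2}$ and
$$\theta_m=\int g(s)^2e^{-2\pi i m\cdot s}\,ds\quad(m\in\mathbb Z^d),\qquad X_\omega(s)=V^{1/2}g(s/\lambda)Z(s)e^{i\omega\cdot s}.$$

**The estimators.** For a kernel $\Phi$ of four sites, let $U[\Phi]=n^{-4}\sum\Phi(s_{j_1},\dots,s_{j_4})$, summed over pairwise distinct indices. The estimator of $D_1=\int f^2$ is
$$\hat D_1=U[\Phi^*],\qquad \Phi^*(t_1,\dots,t_4)=\frac\Delta2\sum_\omega X_\omega(t_1)X_{-\omega}(t_2)X_\omega(t_3)X_{-\omega}(t_4).$$

For $d=2$, let $f_\circ$ be the average of $f$ over rotations, and let $D_2=\int f_\circ^2$. Averaging is the orthogonal projection onto radial functions, so the squared $L^2$-distance from $f$ to those functions is $M=D_1-D_2$. With $J_0$ the Bessel function, put
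$$u_r(\omega)=J_0(r|\omega|),\qquad \phi_r(s,t)=\Delta\sum_\omega u_r(\omega)X_\omega(s)X_{-\omega}(t),\qquad w_r=r/\lambda .$$
Sums over $r$ run over $\{(2k+1)\pi/\lambda:\ k=0,\dots,a-1\}$. Define
$$\hat D_2=\sum_r w_r\,U[\phi_r\otimes\phi_r],\qquad \hat M=\hat D_1-\hat D_2,$$
where $(\phi_r\otimes\phi_r)(t_1,\dots,t_4)=\phi_r(t_1,t_2)\phi_r(t_3,t_4)$. These are exactly the estimators of [6].

**The normalisation.** For real $\alpha,\gamma$, with $\gamma=0$ unless $d=2$, put
$$\tau_n^2(\alpha,\gamma)=(2\pi)^d\sum_{m\in\mathbb Z^d}\int_{B\cap(B-2\pi m/\lambda)}\Big[8|\theta_m|^2f^2(\alpha f+\gamma f_{\circ,b})^2+2\alpha^2|\theta_m|^4f^4\Big],$$
where
$$f_{\circ,b}(\omega)=\frac1{2\pi}\int_0^b\Big(\int_B fu_r\Big)u_r(\omega)\,r\,dr .$$
Expanding the square shows that $\tau_n(1,0)$, $\tau_n(0,1)$ and $\tau_n(1,-1)$ are the factors $\tau_{1,d,\lambda,a}$, $\tau_{2,2,\lambda,a}$ and $\tau_{\lambda,a}$ of [6]. Define $\tau^2(\alpha,\gamma)$ by the same formula, with integrals over $\mathbb R^d$ and with $f_\circ$ in place of $f_{\circ,b}$.

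**Hypotheses.**

**(A)** Each $h_i$ is Lipschitz on $\mathbb R$ and vanishes outside $[-\frac12,\frac12]$. The density $f$ is twice differentiable. For some $\delta>0$, it and its partial derivatives of order at most two are bounded by a multiple of $\beta(\omega)=\prod_i(1+|\omega^{(i)}|)^{-1-\delta}$. Moreover,
$$\lambda\to\infty,\qquad b\to\infty,\qquad NV/n^2\to0,\qquad V^{1/2}b^{-1-2\delta}\to0 .$$

**(B)** We have $d=2$, $\delta>2$, and $|c(x)|\le C(1+|x|)^{-2-\varepsilon}$ for some $\varepsilon>0$. Moreover,
$$b^2/\lambda\to0,\qquad \lambda b^{-\delta}\to0,\qquad \lambda b^{-2-2\varepsilon}\to0 .$$

**Theorem.**

(i) *If $d\le3$ and (A) holds, then $\lambda^{d/2}(\hat D_1-D_1)/\tau_n(1,0)\Rightarrow\mathcal N(0,1)$.*

(ii) *If (A) and (B) hold, then for every $(\alpha,\gamma)\ne(0,0)$,*
$$\frac{\lambda}{\tau_n(\alpha,\gamma)}\Big[\alpha(\hat D_1-D_1)+\gamma(\hat D_2-D_2)\Big]\Rightarrow\mathcal N(0,1).$$
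*In particular, $\lambda(\hat M-M)/\tau_n(1,-1)\Rightarrow\mathcal N(0,1)$.*

*In each case $\tau_n\to\tau\in(0,\infty)$.*

This contains Theorems 4.4–4.6 of [6]. A compactly supported, twice differentiable taper is Lipschitz. The assumptions $a^d=O(n)$ and $\lambda^d/n\to0$ of [6] imply $NV/n^2\to0$. The other conditions above are assumed there, with the rates written in terms of $a$ instead of $b$. We do not need symmetry or positivity of the taper, or the condition $(\log a)^{2d}/\lambda\to0$.

**Conventions and tools.** Throughout, (A) holds and $n$ is large. We write $\|Y\|=(E|Y|^2)^{1/2}$. Constants do not depend on $n$, $r$ or the frequencies. Since $V\le N$ eventually, (A) gives $V/n\to0$.

Besides elementary Fourier analysis and the method of moments, we use two textbook facts.

**(F1)** Arrange centred, jointly Gaussian, possibly complex variables in $q$ rows. The joint cumulant of the $q$ row products is a sum over those pairings of all the variables that connect the rows. Each pairing contributes the product of $E[YY']$ over its pairs $\{Y,Y'\}$. This is the Gaussian case of [3, Theorem 2.3.2].

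**(F2)** If $P,P'$ are polynomials of degree at most four in jointly Gaussian variables, then $\|PP'\|\le C\|P\|\,\|P'\|$ with an absolute constant. This follows from Cauchy–Schwarz and the equivalence of the $L^4$ and $L^2$ norms on such polynomials [8, Theorem 5.10].

## 3. The continuously observed field

Each factor of $\beta$ is bounded, unimodal and integrable, so
$$\sup_y\ \Delta\sum_\omega\beta(\omega+y)\le C. \tag{1}$$
The first lemma controls both the taper bias and the error of the frequency grid.

**Lemma 1.** *Let $\varphi$ and its partial derivatives of order at most two be bounded by $K\beta$. For a fixed even probability density $k$ with finite second moment,*
$$\Delta\sum_\omega\Big|\int\varphi(\omega+x/\lambda)k(x)\,dx-\varphi(\omega)\Big|\le CK\lambda^{-2}.$$
*In particular, $|\Delta\sum_\omega\varphi(\omega)-\int_B\varphi|\le CK\lambda^{-2}$.*

*Proof.* We have
$$\Delta\sum_\omega|\varphi(\omega+y)+\varphi(\omega-y)-2\varphi(\omega)|\le CK|y|^2 .$$
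For $|y|>1$ this follows from (1). For $|y|\le1$ it follows from Taylor's formula and (1), because $\beta\le C\beta(\omega)$ on the unit ball around $\omega$. Put $y=x/\lambda$ and integrate against $k/2$. For the last claim, take $k$ uniform on $[-\pi,\pi]^d$. ∎

Define the jointly Gaussian variables
$$W_\omega=E[X_\omega(s_1)\mid Z]=V^{-1/2}\int g(s/\lambda)Z(s)e^{i\omega\cdot s}\,ds .$$
They satisfy $\overline{W_\omega}=W_{-\omega}$. Write
$$\Gamma(\omega,\nu)=E[W_\omega\overline{W_\nu}],\qquad \Gamma_m(\omega)=\Gamma(\omega,\omega+2\pi m/\lambda),\qquad v(\omega)=\Gamma_0(\omega).$$

**Lemma 2.** *There is an even summable sequence $(\rho_m)_{m\in\mathbb Z^d}$, independent of $n$, such that:*

(a) *$|\theta_m|$, $\sup_\omega|\Gamma_m(\omega)|$ and $\Delta\sum_\omega|\Gamma_m(\omega)|$ are all at most $\rho_m$;*

(b) *$\Delta\sum_\omega|\Gamma_m(\omega)-\theta_mf(\omega)|\to0$ for each $m$;*

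(c) *$\Delta\sum_\omega|v(\omega)-f(\omega)|=O(\lambda^{-2})$.*

*Proof.* Let $\hat g(x)=\int g(s)e^{-ix\cdot s}ds$. Inserting the spectral representation of $c$ gives
$$\Gamma_m(\omega)=\int f(\omega+x/\lambda)\,k_m(x)\,dx,\qquad k_m(x)=(2\pi)^{-d}\hat g(x)\overline{\hat g(x-2\pi m)}. \tag{2}$$
By Plancherel's theorem, $\int k_m=\theta_m$. In particular, $k_0$ is an even probability density.

We claim that $\sum_m\int|k_m|<\infty$ and $\int|x|^2k_0<\infty$. As $g$ is a product, it suffices to take $d=1$. Parseval's identity on $[-\frac12,\frac12]$, applied to $g(s)e^{-ixs}$ and $g'(s)e^{-ixs}$, gives for every $x$
$$\sum_m\big(1+(x-2\pi m)^2\big)|\hat g(x-2\pi m)|^2=\int(g^2+g'^2).$$
By Cauchy–Schwarz, $\sum_m|\hat g(x-2\pi m)|\le C$ uniformly in $x$. Integrating these two bounds over $[0,2\pi]$ gives $\int x^2|\hat g|^2<\infty$ and $\int|\hat g|<\infty$. Finally, $\sum_m\int|k_m|\le C\int|\hat g|$, which proves the claim.

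Now (a) follows from (1) and (2), with $\rho_m=C\int|k_m|$. Part (b) follows by dominated convergence in (2), since
$$\Delta\sum_\omega|f(\omega+x/\lambda)-f(\omega)|\le C\min(1,|x|/\lambda).$$
Part (c) is Lemma 1 with $k=k_0$. ∎

Write $\rho(2\pi m/\lambda)=\rho_m$. For $\omega,\nu\in\Omega$, both $\omega-\nu$ and $\omega+\nu$ lie in $(2\pi/\lambda)\mathbb Z^d$. Hence
$$|E[W_\omega\overline{W_\nu}]|\le\rho(\omega-\nu),\qquad |E[W_\omega W_\nu]|\le\rho(\omega+\nu). \tag{3}$$
For real $\psi$, set
$$Q=\frac\Delta2\sum_\omega|W_\omega|^4,\qquad L(\psi)=\Delta\sum_\omega\psi(\omega)|W_\omega|^2 .$$

**Proposition 3.**

(a) *$EQ=D_1+O(\lambda^{-2}+V^{-1}+b^{-1-2\delta})$.*

(b) *$\operatorname{Var}L(\psi)\le CV^{-1}\max_\Omega|\psi|^2$, with $C$ independent of $\psi$.*

(c) *Let $T=\alpha Q+L(\psi)$, where $\psi$ is fixed, even, bounded and continuous. Then $V^{1/2}(T-ET)\Rightarrow\mathcal N(0,\sigma^2)$, where*
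$$\sigma^2=2(2\pi)^d\sum_m\int\Big[|\theta_m|^2f^2(2\alpha f+\psi)^2+\alpha^2|\theta_m|^4f^4\Big].$$

*Proof.* **Mean.** We have $E|W_\omega|^4=2v(\omega)^2+|EW_\omega^2|^2$. By (3), the last term contributes $O(\Delta)$ to $EQ$. Lemma 2(c) and Lemma 1 give $\Delta\sum v^2=\int_Bf^2+O(\lambda^{-2})$. Since $\int_{B^c}f^2=O(b^{-1-2\delta})$, this proves (a).

**Cumulants.** We show that for any $\psi$ and $q\ge2$,
$$|\operatorname{cum}_q(\alpha Q+L(\psi))|\le C_q\big(|\alpha|+\max_\Omega|\psi|\big)^q\Delta^{q-1}. \tag{4}$$
Expand by multilinearity and (F1). This gives a factor $\Delta^q$, a sum over $\omega_1,\dots,\omega_q$, and finitely many pairings. Each pairing is a connected multigraph on $q$ vertices, with loops allowed. Every degree is two or four, so there are at least $q$ edges. Choose a spanning tree and one further edge, with endpoints $i,j$.

Bound this further edge by $v(\omega_i)+v(\omega_j)$, the tree edges by (3), and all other edges by a constant. For the term containing $v(\omega_i)$, root the tree at $i$ and sum out the leaves one at a time. Each such sum is at most $\sum_m\rho_m$. The final sum is $\sum_\omega v(\omega)\le C/\Delta$. The term containing $v(\omega_j)$ is treated in the same way. This proves (4).

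Taking $q=2$ and $\alpha=0$ gives (b). In (c), the cumulants of $V^{1/2}T$ of order $q\ge3$ are $O(V^{1-q/2})$ and tend to zero. It remains to show $V\operatorname{Var}T\to\sigma^2$.

**Variance.** There are now two rows, at frequencies $\omega$ and $\nu$, and at least one pair crosses between them. Call a pair *straight* if it joins a $W$ to a $\overline W$, and *twisted* otherwise.

A pairing with a twisted pair inside a row, say the first, is bounded by $C\rho(2\omega)\rho(\omega\pm\nu)$. A pairing with crossing pairs of both kinds is bounded by $C\rho(\omega-\nu)\rho(\omega+\nu)$. Both bounds sum to $O(1)$ over $(\omega,\nu)$.

In every other pairing, the pairs inside rows are straight, and the crossing pairs are either all straight or all twisted. The substitution $\nu\mapsto-\nu$ exchanges these two classes. So we count the connected pairings with only straight pairs, and double the result. Writing $\Gamma=\Gamma(\omega,\nu)$, their totals are:

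- $|\Gamma|^2$ for row sizes $(2,2)$;
- $4v(\omega)|\Gamma|^2$ for $(4,2)$, and $4v(\nu)|\Gamma|^2$ for $(2,4)$;
- $16v(\omega)v(\nu)|\Gamma|^2+4|\Gamma|^4$ for $(4,4)$.

With $A=2\alpha v+\psi$, we obtain
$$V\operatorname{Var}T=2(2\pi)^d\Delta\sum_{\omega,\nu}\Big[A(\omega)A(\nu)|\Gamma(\omega,\nu)|^2+\alpha^2|\Gamma(\omega,\nu)|^4\Big]+O(\Delta).$$

Group the terms according to $\nu-\omega=2\pi m/\lambda$. By Lemma 2(a), the $m$-th group contributes at most $C\rho_m$ in modulus. For fixed $m$, Lemma 2(b) lets us replace $v$ by $f$ and $\Gamma_m$ by $\theta_mf$, with error $o(1)$, because all factors are bounded. What remains is a Riemann sum with continuous factors and terms $O(\beta(\omega))$. It converges to the $m$-th term of $\sigma^2$. Dominated convergence in $m$ completes the proof. ∎

## 4. Removing the random sites

Let $\Phi$ be a square-integrable kernel depending on $Z$. For $S\subseteq\{1,2,3,4\}$, put
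$$\Phi_S=E\big[\Phi(s_1,\dots,s_4)\mid Z,(s_i)_{i\in S}\big].$$
For our kernels, this simply replaces $X_{\pm\omega}(s_i)$ by $W_{\pm\omega}$ for each $i\notin S$.

**Lemma 4** (Hoeffding's bound). *$\|U[\Phi]-\Phi_\emptyset\|\le C\sum_{S\ne\emptyset}n^{-|S|/2}\|\Phi_S\|$.*

*Proof.* The mean of $U[\Phi]$ given $Z$ is $(1+O(1/n))\Phi_\emptyset$. Its distance from $\Phi_\emptyset$ obeys the bound, because $\|\Phi_\emptyset\|\le\|\Phi_{\{1\}}\|$.

The variance given $Z$ is $n^{-8}$ times a sum of conditional covariances over pairs of index tuples. Disjoint tuples contribute zero. There are $O(n^{8-q})$ pairs sharing exactly $q\ge1$ indices. Suppose the shared indices occupy positions $S$ in one tuple and $S'$ in the other. Integrating out the unshared sites and applying Cauchy–Schwarz bounds the expected modulus of the covariance by $\|\Phi_S\|\,\|\Phi_{S'}\|$. Summing proves the lemma. ∎

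**Lemma 5.** *Let $1\le q\le4$ and $e_1,\dots,e_q\in\{\pm1\}$. If the $P_\omega$ are polynomials of degree at most three in the variables $W_\nu$, then*
$$\Big\|\sum_\omega P_\omega\prod_{j=1}^qX_{e_j\omega}(s_j)\Big\|^2\le CV^q\sum_\omega\|P_\omega\|^2 .$$

*Proof.* With $t=\sum_je_js_j$, the variable on the left factors as
$$\Big(V^{q/2}\prod_jg(s_j/\lambda)Z(s_j)\Big)\Big(\sum_\omega P_\omega e^{i\omega\cdot t}\Big).$$
Given the sites, both factors are Gaussian polynomials, and the first has second moment at most $CV^q$. By (F2), the left side is at most $CV^qE|\sum_\omega P_\omega e^{i\omega\cdot t}|^2$.

Now integrate over $s_1$ first. Differences of grid points lie in $(2\pi/\lambda)\mathbb Z^d$, so the functions $e^{i\omega\cdot t}$ are orthonormal in $s_1$. The last expectation therefore equals $\sum_\omega\|P_\omega\|^2$. ∎

**Proposition 6.**

(a) *$\|\hat D_1-Q\|=o(V^{-1/2})$.*

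(b) *Let $d=2$, $L_r=L(u_r)$ and $\eta=n^{-1/2}+N^{1/2}/n$. Then $\eta=o(1/\lambda)$ and*
$$\|U[\phi_r\otimes\phi_r]-L_r^2\|\le C\big(\eta\|L_r\|+\eta^2\big).$$

*Proof.* (a) We have $\Phi^*_\emptyset=Q$. For $|S|=q\ge1$, Lemma 5 applies to $\Phi^*_S$ with $|P_\omega|=\frac\Delta2|W_\omega|^{4-q}$. If $q\le3$, then $E|W_\omega|^{8-2q}\le Cv(\omega)$, so $\|\Phi^*_S\|^2\le CV^{q-1}$. If $q=4$, the bound is $CV^2N$. By Lemma 4 and (A),
$$V\|\hat D_1-Q\|^2\le C\sum_{q=1}^3\Big(\frac Vn\Big)^q+C\Big(\frac Vn\Big)^2\frac{NV}{n^2}\to0 .$$

(b) We have $\lambda^2\eta^2\le2V/n+2NV/n^2\to0$. Consider the conditional expectations of $\phi_r(s_1,s_2)$ given $Z$ and zero, one or two of its sites. The first is $L_r$. Since $|u_r|\le1$, Lemma 5 bounds the norms of the other two by $C$ and $CN^{1/2}$, respectively.

Each $(\phi_r\otimes\phi_r)_S$ is a product of two such conditional expectations, which involve disjoint sets of sites. Apply (F2) given the sites, and then use their independence. The norm of the product is at most $C$ times the product of the norms. Lemma 4 now gives the bound $C[(\|L_r\|+\eta)^2-\|L_r\|^2]$. ∎

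For $d\le3$, the bias in Proposition 3(a) is $o(V^{-1/2})$. Hence
$$\hat D_1-D_1=Q-EQ+o_P(V^{-1/2}). \tag{5}$$

## 5. Linearising the radial statistic

In this section (B) also holds. Put $G(r)=\int fu_r$. The function $u_r(\omega)$ is the average of $e^{ix\cdot\omega}$ over the circle $|x|=r$. So $G(r)$ is $(2\pi)^2$ times the average of $c$ over that circle. Also $\int|\omega|^2f<\infty$, since $\delta>2$. Therefore
$$|G(r)|\le C(1+r)^{-2-\varepsilon},\qquad |G'|+|G''|\le C,\qquad \int_Bfu_r=G(r)+O(b^{-\delta}). \tag{6}$$
The Fourier transform of $f_\circ$ is $x\mapsto G(|x|)$. Plancherel's theorem and Fourier inversion give
$$D_2=\frac1{2\pi}\int_0^\infty G(r)^2\,r\,dr,\qquad f_\circ(\omega)=\frac1{2\pi}\int_0^\infty G(r)u_r(\omega)\,r\,dr. \tag{7}$$

**Proposition 7.** *$\hat D_2-D_2=2\big(L(f_\circ)-EL(f_\circ)\big)+o_P(1/\lambda)$.*

*Proof.* By the definition of $w_r$ and (6),
$$\sum_rw_r\le Cb^2,\qquad \sum_rw_r|G(r)|\le C. \tag{8}$$
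For $r\le b$, the $\omega$-derivatives of $u_r$ of order at most two are bounded by $b^2$. Use Lemma 2(c), then Lemma 1 with $\varphi=fu_r$, then (6). Uniformly in $r$, this gives
$$EL_r-G(r)=O(b^2\lambda^{-2}+b^{-\delta})=o(1/\lambda). \tag{9}$$
Together with Proposition 3(b), this yields
$$\|L_r-G(r)\|\le C/\lambda. \tag{10}$$
By Proposition 6(b), (8) and (10),
$$\Big\|\hat D_2-\sum_rw_rL_r^2\Big\|\le C\eta\,(1+b^2/\lambda)=o(1/\lambda).$$

Put $\psi_n=\sum_rw_rG(r)u_r$ and expand the square:
$$\begin{aligned}\sum_rw_rL_r^2={}&\sum_rw_rG(r)^2+2\big(L(\psi_n)-EL(\psi_n)\big)\\&+2\sum_rw_rG(r)\big(EL_r-G(r)\big)+\sum_rw_r\big(L_r-G(r)\big)^2 .\end{aligned}$$
The third term is $o(1/\lambda)$ by (8) and (9). The fourth is nonnegative, with mean $O(b^2/\lambda^2)=o(1/\lambda)$ by (8) and (10).

The first term is the midpoint rule on $[0,b]$, with mesh $2\pi/\lambda$, for the first integral in (7). On this interval $|(rG^2)''|\le Cb$. Including the tail beyond $b$, the first term equals
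$$D_2+O(b^2\lambda^{-2}+b^{-2-2\varepsilon})=D_2+o(1/\lambda).$$

Likewise, $\psi_n(\omega)$ is the midpoint rule for the second integral in (7). For $\omega\in\Omega$ and $r\le b$, the derivative in $r$ of its integrand is bounded by $|G|+r|G'|+r|G|\,|\omega|\le Cb$. Hence
$$\max_\Omega|\psi_n-f_\circ|=O(b^2/\lambda+b^{-\varepsilon})\to0 .$$
By Proposition 3(b), replacing $\psi_n$ by $f_\circ$ changes the second term by $o_P(1/\lambda)$. ∎

## 6. Proof of the theorem

In case (i), take $(\alpha,\gamma)=(1,0)$ and omit all terms containing $\gamma$. In both cases, (5) and Proposition 7 give
$$\alpha(\hat D_1-D_1)+\gamma(\hat D_2-D_2)=T-ET+o_P(V^{-1/2}),\qquad T=\alpha Q+L(2\gamma f_\circ).$$
The function $f_\circ$ is even, bounded and continuous. By Proposition 3(c), the left side multiplied by $V^{1/2}$ converges in law to $\mathcal N(0,\tau^2(\alpha,\gamma))$.

It remains to check the normalisation. In case (ii), (6) and (7) give
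$$\sup|f_{\circ,b}-f_\circ|=O(b^{2-\delta}+b^{-\varepsilon})\to0 .$$
For each $m$, the indicator of $B\cap(B-2\pi m/\lambda)$ tends to one pointwise. Also $\sum_m|\theta_m|<\infty$ by Lemma 2(a). Dominated convergence gives $\tau_n\to\tau<\infty$ in both cases.

Finally, the term $m=0$ of $\tau^2$ is positive, since $\theta_0=1$. If $\alpha\ne0$, this follows from $\int f^4>0$. If $\alpha=0$, it follows from $\int f^2f_\circ^2>0$, which holds because $f$ is continuous and so $f_\circ>0$ wherever $f>0$. Slutsky's lemma completes the proof. ∎
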